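\documentclass[twocolumn,prl]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\begin{document}
\title{Violation of Local Realism by Swapping Entanglement at Any Nonzero
Detection Efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been suggested that entanglement swapping between independent sources
could refute local realism however poor the detectors are. Here we prove this
for two pairs of qutrits and a single Bell-state projection, with all three
stations inefficient and untrusted. Given the perfect correlations, local
realism bounds a certain function of the coincidence rates by $1$, whereas its
quantum value is infinite at every nonzero efficiency. A version with finitely
many settings and imperfect correlations is derived. Dimension three is the
least possible: for a chain of $n$ independent singlets joined by fixed
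Bell-state measurements, the critical efficiency is positive and of exact order
$1/n$. We also show that any such chain can be simulated with bounded classical
communication, while one qutrit swap cannot.
\end{abstract}

\maketitle

Local realism (LR), as formulated by Einstein, Podolsky and Rosen \cite{EPR},
restricts the correlations between distant measurements. Quantum mechanics (QM)
breaks these restrictions both statistically \cite{Bell,CHSH} and, in the
all-versus-nothing (AVN) arguments, through perfect correlations
\cite{GHZ,Mermin}. Either conflict can disappear when particles go undetected,
because a hidden variable may then decide which events are counted
\cite{Pearle}. In the simplest Bell test the efficiency must exceed $2/3$
\cite{Eberhard}. The threshold can be lowered at will by enlarging the dimension
\cite{Massar} or the number of particles in one entangled state
\cite{BHMR,PVB}.

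Entanglement swapping \cite{swap} offers another resource, the independence of
its sources. Chen, Chen and Pan \cite{CCP} gave an AVN argument for the partial
swapping of two singlets, and an inequality with local bound $2$ and quantum
value $4$. They also announced, without giving the proof, that independent
sources would lead to a conflict at any nonzero efficiency. Greenberger
\textit{et al.} \cite{GHZZ} obtained such a conflict for a restricted class of
models (see also \cite{GG02}). General local models with two independent sources
are now called bilocal \cite{BGP,BRGP}, and their efficiency thresholds have
been studied for tests with few settings \cite{BRGP,Sarubi}. One outer station
can be very inefficient if the other is perfect \cite{Pozas}, and any efficiency
is enough in a steering test with one trusted side \cite{Sarkar}.

In this paper we decide when swapping tolerates arbitrary losses at \textit{all}
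stations. Consider a chain of $n\geq2$ independent sources, each emitting a
maximally entangled pair of $d$-level particles. Each of the $n-1$ middle
stations makes one fixed Bell-state measurement, and the two end stations choose
projective measurements. Every station gives a result with probability $\eta$,
independently of the others. Let $\eta_{c}(n,d)$ be the infimum of those $\eta$
for which the statistics of some finite set of settings, missing results
included, have no local model with independent sources. We prove that
\begin{gather}
\eta_{c}(n,d)=0\qquad(d\geq3),\label{main3}\\
\frac{1}{24^{3}\,n}\leq\eta_{c}(n,2)\leq\frac{64}{n+1}.\label{main2}
\end{gather}
The violations need only partial swapping, in which one Bell state is
identified. Thus the announcement of Ref.~\cite{CCP} comes true for two qutrit
pairs. It fails for two singlets against general bilocal models, but a
sufficiently long chain of singlets overcomes any given loss.

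De Gois, Santos and Vieira \cite{deGois} recently showed that entangled pairs
with $d\geq4$ cannot be simulated with finite communication (see also
\cite{CSB,alt}). That problem is closely tied to detection efficiency
\cite{Massar}, and their result needs no source independence. The main content
of Eqs.~(\ref{main3}) and (\ref{main2}) therefore lies in $d=3$ and $d=2$,
where, as we shall see, independence is indispensable for our tests.

For definiteness we begin with two sources, each emitting
$|\Phi\rangle=d^{-1/2}\sum_{j}|jj\rangle$. Alice receives particle 1, Bob
particles 2 and 3, and Charlie particle 4. Bob's detector clicks on
$|\Phi\rangle_{23}$, which occurs with probability $1/d^{2}$ and leaves the
state $|\Phi\rangle_{14}$. Alice's detector clicks on a chosen unit vector
$|x\rangle$, and Charlie's on the complex conjugate of a chosen unit vector
$|z\rangle$. With efficiencies $\eta_{A},\eta_{B},\eta_{C}$, the probability per
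trial of a threefold coincidence is
\begin{equation}
p_{QM}(x,z)=\kappa|\langle x|z\rangle|^{2},\qquad
\kappa=\eta_{A}\eta_{B}\eta_{C}/d^{3}.\label{qm}
\end{equation}
In particular there is a perfect correlation that no loss can spoil:
\begin{equation}
p(x,z)=0\quad\text{whenever }x\perp z.\label{perfect}
\end{equation}
Maximal entanglement is not essential. For pure sources
$\sum_{j}\alpha_{j}|jj\rangle$ and $\sum_{j}\beta_{j}|jj\rangle$ with at least
$d$ positive Schmidt coefficients each, let Bob project onto the vector
proportional to $\sum_{j\leq d}(\alpha_{j}\beta_{j})^{-1}|jj\rangle$. Then
$p_{QM}$ keeps its form, with another $\kappa>0$.

Now suppose that the stations are spacelike separated and that the sources carry
independent hidden variables $\lambda$ and $\mu$. LR then requires
\begin{equation}
p(x,z)=\iint f_{\lambda}(x)\,g(\lambda,\mu)\,h_{\mu}(z)\,d\lambda\,d\mu.
\label{lr}
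\end{equation}
Here $d\lambda$ and $d\mu$ are probability measures, and $f,g,h$ are arbitrary
measurable click probabilities. No fair sampling is assumed. We write
$\langle F\rangle_{t}$ for the unitarily invariant average of $F(x,z)$ over
pairs with $|\langle x|z\rangle|=t$. In this average $x$ and $z$ are separately
uniform. The failure of Eq.~(\ref{perfect}) is measured by
$\epsilon=\langle p\rangle_{0}$.

Call $Q(x,z)$ a \textit{mixture of products} if it is an average of functions
$f(x)h(z)$ with $0\leq f,h\leq1$. In any local model $p$ itself is such a
mixture, and this is the usual starting point for efficiency bounds
\cite{Massar,BHMR}. Independence gives much more, because it controls $\sqrt{p}$.
\textit{For every model }(\ref{lr})\textit{ and every }$\tau>0$\textit{ there is
a mixture of products }$Q$\textit{ such that, for all }$t$,
\begin{equation}
\langle Q\rangle_{0}\leq\tau,\qquad
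\langle\sqrt{p}\rangle_{t}\leq\langle Q\rangle_{t}+\sqrt{2\epsilon/\tau}.
\label{root}
\end{equation}
Square roots enter the bilocal and Finner inequalities \cite{BRGP,Finner} for a
related reason.

To prove (\ref{root}), let $(Rf)(z)$ be the average of $f$ over the unit vectors
orthogonal to $z$. Let $u_{\lambda}(z)$ be $1$ if $(Rf_{\lambda})(z)\leq\tau$
and $0$ otherwise. Define $v_{\mu}(x)$ in the same way from $(Rh_{\mu})(x)$, and
put
\begin{align}
Q_{1}(x,z)&=\int f_{\lambda}(x)u_{\lambda}(z)\,d\lambda,\nonumber\\
Q_{2}(x,z)&=\int v_{\mu}(x)h_{\mu}(z)\,d\mu.
\end{align}
Averaging first over $x\perp z$ shows that $\langle Q_{1}\rangle_{0}\leq\tau$,
and likewise $\langle Q_{2}\rangle_{0}\leq\tau$. By construction,
\begin{equation}
1\leq u_{\lambda}(z)v_{\mu}(x)
+\frac{(Rf_{\lambda})(z)}{\tau}+\frac{(Rh_{\mu})(x)}{\tau}.
\end{equation}
Insert this into Eq.~(\ref{lr}). In the first term use $g\leq1$; since $\lambda$
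and $\mu$ are independent, the integral factorizes into $Q_{1}Q_{2}$. In the
second term bound the factor $f_{\lambda}(x)$ by $1$, and in the third the
factor $h_{\mu}(z)$. The result is
\begin{equation}
p(x,z)\leq Q_{1}(x,z)Q_{2}(x,z)+\frac{r(z)+r'(x)}{\tau},
\end{equation}
where $r(z)$ is the average of $p(x',z)$ over $x'\perp z$, and $r'(x)$ is the
average of $p(x,z')$ over $z'\perp x$. Both have mean $\epsilon$. With
$Q=(Q_{1}+Q_{2})/2$ we get $\sqrt{p}\leq Q+\sqrt{(r+r')/\tau}$, and concavity of
the square root gives (\ref{root}).

The second ingredient limits how fast a mixture of products can grow away from
orthogonality. \textit{For }$d=3$\textit{, every mixture of products obeys}
\begin{equation}
\int_{0}^{1}\left|(1-t^{2})\langle Q\rangle_{t}-\langle Q\rangle_{0}\right|
\frac{dt}{t^{2}}\leq1.\label{growth}
\end{equation}
The proof uses the spectral method known from forbidden-angle problems
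\cite{Bachoc} and communication complexity \cite{KR}. The idea of comparing
orthogonal with nearly orthogonal settings is also found in the recent work on
$d=4$ \cite{deGois,alt}.

By convexity it is enough to take $Q=f(x)h(z)$. Square-integrable functions of a
ray in $\mathbb{C}^{d}$ split into orthogonal harmonic components,
$f=\sum_{k\geq0}f^{(k)}$, with $f^{(0)}$ the mean. The addition formula
\cite{DGS} states that
\begin{equation}
\langle fh\rangle_{t}=\sum_{k}c_{k}\varphi_{k}(t),\quad
\varphi_{k}(t)=\frac{P_{k}^{(d-2,0)}(2t^{2}-1)}{\binom{k+d-2}{k}},
\label{addition}
\end{equation}
where $c_{k}$ is the inner product of $f^{(k)}$ and $h^{(k)}$ for the uniform
probability measure. The Jacobi polynomials satisfy [Ref.~\cite{Szego},
Eq.~(4.5.4)]
\begin{equation}
(1-t^{2})P_{k}^{(a+1,0)}
=\frac{(k+a+1)P_{k}^{(a,0)}-(k+1)P_{k+1}^{(a,0)}}{2k+a+2},\label{jacobi}
\end{equation}
all arguments being $2t^{2}-1$. Put $D_{k}(t)=1-P_{k}(1-2t^{2})\geq0$, where
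$P_{k}=P_{k}^{(0,0)}$ is the Legendre polynomial, of parity $(-1)^{k}$. For
$d=3$, Eq.~(\ref{jacobi}) with $a=0$ gives $\varphi_{k}(0)=(-1)^{k}/(k+1)$ and
\begin{equation}
\left|(1-t^{2})\varphi_{k}(t)-\varphi_{k}(0)\right|
=\frac{D_{k}(t)+D_{k+1}(t)}{2(k+1)}.\label{diff}
\end{equation}
The Legendre generating function yields, for $0<y<1$,
\begin{align}
&\sum_{k}y^{k}\int_{0}^{1}D_{k}(t)\frac{dt}{t^{2}}\nonumber\\
&\quad=\int_{0}^{1}\left[\frac{1}{1-y}
-\frac{1}{\sqrt{(1-y)^{2}+4yt^{2}}}\right]\frac{dt}{t^{2}}\nonumber\\
&\quad=\left[\frac{\sqrt{(1-y)^{2}+4yt^{2}}-(1-y)}{(1-y)^{2}\,t}\right]_{0}^{1}
=\frac{2y}{(1-y)^{2}}.
\end{align}
Hence $\int_{0}^{1}D_{k}\,dt/t^{2}=2k$, and the integral of (\ref{diff}) against
$dt/t^{2}$ is $(2k+1)/(k+1)$. The left-hand side of (\ref{growth}) is therefore
at most $c_{0}+2\sum_{k\geq1}|c_{k}|$. Let $\bar{f},\bar{h}$ be the means and
$m=(\bar{f}\bar{h})^{1/2}$, so that $c_{0}=m^{2}$. The variance of $f$ is at
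most $\bar{f}(1-\bar{f})$, and similarly for $h$. The Cauchy-Schwarz inequality
gives
\begin{equation}
\sum_{k\geq1}|c_{k}|\leq m\sqrt{(1-\bar{f})(1-\bar{h})}\leq m(1-m).
\end{equation}
As $m^{2}+2m(1-m)\leq1$, this proves (\ref{growth}).

We can now exhibit the contradiction. For $0\leq\delta<1$ define
\begin{equation}
\mathcal{M}_{\delta}=\int_{\delta}^{1}\langle\sqrt{p}\rangle_{t}\,
\frac{1-t^{2}}{t^{2}}\,dt.
\end{equation}
For $\delta>0$, Eqs.~(\ref{root}) and (\ref{growth}) bound this by
$1+(\tau+\sqrt{2\epsilon/\tau})/\delta$. Choose $\tau=\epsilon^{1/3}$, or let
$\tau\rightarrow0$ if $\epsilon=0$. Then for $d=3$ every model (\ref{lr})
satisfies
\begin{equation}
\mathcal{M}_{\delta}\leq1+3\epsilon^{1/3}/\delta.\label{ineq}
\end{equation}
If the perfect correlation (\ref{perfect}) holds, we may let
$\delta\rightarrow0$. QM, on the other hand, has
$\langle\sqrt{p}\rangle_{t}=\sqrt{\kappa}\,t$. Therefore
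\begin{equation}
\mathcal{M}_{0}^{LR}\leq1,\qquad
\mathcal{M}_{0}^{QM}=\sqrt{\kappa}\int_{0}^{1}\frac{1-t^{2}}{t}\,dt=\infty.
\label{avn}
\end{equation}
\textit{A local model with independent sources can follow the law
}$p=\kappa|\langle x|z\rangle|^{2}$\textit{ for qutrits only if
}$\kappa=0$\textit{, that is, only if it gives no coincidences at all.} Unlike
the argument of Ref.~\cite{GHZ}, this one uses the rates near the perfect
correlations as well as the perfect correlations themselves. The overall scale
of those rates plays no role.

One may ask how much independence is needed. If $\lambda$ and $\mu$ have a joint
density, relative to $d\lambda\,d\mu$, bounded by some constant $C$, then $p/C$
again has the form (\ref{lr}). The conflict (\ref{avn}) thus survives for every
finite $C$. The assumption cannot be dropped altogether, though. The
transmission of a qutrit can be simulated exactly with shared randomness and a
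message taking a finite number $N$ of values \cite{deGois}. Let a common hidden
variable contain that randomness and a uniform guess of the message. Alice
clicks when the guess is the message she would send for $|x\rangle$, Bob always
clicks, and Charlie acts as the receiver. This gives the rates (\ref{qm}) with
$\kappa=1/N$.

So far we have used a continuum of settings and ideal data. Neither is required.
Choose $O(\xi^{-2(d-1)})$ settings such that every unit vector $x$ lies, up to a
phase, within distance $\xi$ of a chosen vector $\tilde{x}$. Extend the measured
rates by $p(x,z)=p(\tilde{x},\tilde{z})$. A model for the finite experiment then
becomes a model (\ref{lr}), so that (\ref{ineq}) is an inequality among finitely
many rates. Suppose that each measured rate differs from (\ref{qm}) by at most
$\xi^{2}$. Rounding changes $t$ by at most $2\xi$, and $\kappa\leq1/27$, so
\begin{equation}
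|\sqrt{p}-\sqrt{\kappa}\,t|\leq\xi+2\xi\sqrt{\kappa}\leq2\xi,\qquad
\epsilon\leq4\xi^{2}.\label{round}
\end{equation}
For $d=3$ take $\delta=e^{-3/\sqrt{\kappa}}$ and $\xi=\delta^{2}$. Then
\begin{equation}
\mathcal{M}_{\delta}\geq\sqrt{\kappa}\left(\ln\frac{1}{\delta}-\frac{1}{2}\right)
-2\delta>2.9,
\end{equation}
while the right-hand side of (\ref{ineq}) is at most $1+5\delta^{1/3}<1.1$. This
proves Eq.~(\ref{main3}) for $n=2$ and $d=3$. For larger $d$, restrict the
settings to a three-dimensional subspace. For larger $n$, let $\mu$ collect the
variables of sources $2,\ldots,n$, and let $g$ be the probability that all
middle stations click. Only the value of $\kappa$ changes.

The noise tolerated by this qutrit test is exponentially small in
$1/\sqrt{\kappa}$. One more level makes it polynomial. For $d=4$, use
Eq.~(\ref{jacobi}) with $a=1$ and then $a=0$. Since $|P_{k}'|\leq k(k+1)/2$ on
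$[-1,1]$, we have $D_{k}+D_{k+1}\leq2(k+1)^{2}t^{2}$, and so
\begin{align}
&\left|(1-t^{2})^{2}\varphi_{k}(t)-\varphi_{k}(0)\right|\nonumber\\
&=\frac{(k+2)(D_{k}+D_{k+1})+(k+1)(D_{k+1}+D_{k+2})}{(k+1)(k+2)(2k+3)}
\nonumber\\
&\leq2t^{2}.
\end{align}
Together with $\sum_{k}|c_{k}|\leq1$ and (\ref{root}), this gives an inequality
that involves only two overlaps:
\begin{equation}
(1-t^{2})^{2}\langle\sqrt{p}\rangle_{t}\leq2t^{2}+3\epsilon^{1/3}\qquad(d=4).
\label{ineq4}
\end{equation}
Take $t=\sqrt{\kappa}/4$ and $\xi^{2}=10^{-5}\kappa^{3}$. By (\ref{round}) the
left-hand side exceeds $0.24\kappa$ and the right-hand side is below
$0.23\kappa$. The number of settings and the inverse of the tolerated noise are
now both polynomial in $1/\eta$.

Next we turn to polarization singlets. In a chain of $n$ of them, let every
middle station click on the singlet outcome. Alice and Charlie click behind
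linear polarizers at angles $\pi x/2^{K}$ and $\pi z/2^{K}$, where now
$x,z\in\{1,\ldots,2^{K}\}$. All stations click with probability
\begin{equation}
p_{QM}(x,z)=8\left(\frac{\eta}{4}\right)^{n+1}\sin^{2}\frac{\pi(x-z)}{2^{K}}.
\label{qmchain}
\end{equation}
Write $p_{\min}$ for the least value of $p(x,z)$ with $x\neq z$. We claim that
\textit{for }$n\geq3$\textit{ independent sources, LR and the perfect
correlations }$p(z,z)=0$\textit{ imply}
\begin{equation}
p_{\min}<8n\,(2/K)^{n-2}.\label{chain}
\end{equation}

Let $\lambda_{i}$ be the variable of source $i$. Let $X_{i}$ be the set of
settings $x$ for which, given $\lambda_{i}$, all stations on Alice's side of
that source click together with positive probability. The random sets
$X_{1},\ldots,X_{n}$ are independent. If the station between sources $i$ and
$i+1$ clicks, then almost surely $X_{i}\subseteq X_{i+1}$. Indeed, for
$x\notin X_{i+1}$ the probability defining $X_{i+1}$ is an integral over
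$\lambda_{i}$ that vanishes, and so does its integrand almost everywhere. In the
same way, $p(z,z)=0$ shows that a click of Charlie at setting $z$ almost surely
implies $z\notin X_{n}$. Hence
\begin{equation}
p(x,z)\leq\Pr[\,x\in X_{1}\subseteq\cdots\subseteq X_{n}\not\ni z\,].
\label{nested}
\end{equation}

Let $S$ be a set of settings of even size $|S|\geq2$, and put
$Y_{i}=X_{i}\cap S$. Say that $X_{i}$ \textit{splits} $S$ if $Y_{i}$ is neither
empty nor all of $S$, and define
\begin{equation}
\sigma(S)=\sum_{i=1}^{n}\Pr[X_{i}\text{ splits }S]\leq n.
\end{equation}
By (\ref{nested}), with probability at least $p_{\min}$ the $Y_{i}$ are nested
and every $X_{i}$ splits $S$. A \textit{half} of $S$ is a subset of size
$|S|/2$, and two sets are \textit{comparable} if one contains the other. For
each nested pair of subsets of $S$, fix a half comparable with both, for
instance the middle member of a maximal chain through them. When all the $Y_{i}$
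are nested, there is a $j$ for which the half assigned to $(Y_{j},Y_{j+1})$ is
comparable with every $Y_{i}$. To find it, take
$|Y_{j}|\leq|S|/2\leq|Y_{j+1}|$ if possible, $j=1$ if all the sets are larger
than $|S|/2$, and $j=n-1$ if all are smaller.

For a fixed half $H$, let $e_{i}(H)$ be the probability that $X_{i}$ splits $S$
and $Y_{i}$ is comparable with $H$. Sum over $j$, condition on
$(Y_{j},Y_{j+1})$, and use the independence of the other $n-2$ sets. This gives
\begin{align}
p_{\min}&\leq(n-1)\max_{j,H}\prod_{i\neq j,j+1}e_{i}(H)\nonumber\\
&\leq(n-1)\max_{H}\left[\frac{\sum_{i}e_{i}(H)}{n-2}\right]^{n-2}.
\end{align}
So some $H$ has $\sum_{i}e_{i}(H)\geq(n-2)\nu$, where
$\nu^{n-2}=p_{\min}/(n-1)$. A set that splits a half of $S$ also splits $S$. A
set counted in $e_{i}(H)$ splits $S$ but fails to split at least one of $H$ and
$S\setminus H$. Consequently
\begin{equation}
\sigma(H)+\sigma(S\setminus H)\leq2\sigma(S)-(n-2)\nu.
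\end{equation}
Passing to the better half lowers $\sigma$ by at least $(n-2)\nu/2$. Starting
from all $2^{K}$ settings we can do this $K$ times, so $K(n-2)\nu/2\leq n$.
Since $[n/(n-2)]^{n-2}<e^{2}<8$, the claim (\ref{chain}) follows.

Now choose $K=n+1$. Equation (\ref{qmchain}) and $\sin(\pi/2^{K})\geq2/2^{K}$
give $p_{\min}\geq32(\eta/16)^{K}$. Equation (\ref{chain}) and
$K^{4}<32\cdot2^{K}$ give $p_{\min}<K^{4}(2/K)^{K}<32(4/K)^{K}$. The two
predictions are incompatible for $\eta\geq64/K$. This is the upper bound in
(\ref{main2}) for $n\geq63$. For shorter chains the bound follows from
$\eta_{c}\leq1$, which an event-ready Bell test \cite{swap} ensures. By
contrast, if all stations could share one hidden variable, the Bell outcomes
could be drawn in advance. The singlet model of Ref.~\cite{GG99} would then
reproduce every such chain for $\eta\leq2/3$.

It remains to show that no test on the singlet chain can beat the order $1/n$.
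We construct a model for all projective measurements at the ends. It even allows
each middle station to choose among the six Bell bases related by one-qubit
Clifford operations, which include the two bases of Ref.~\cite{CCP}. Let
$\mathcal{G}$ be the group of the $24$ rotations of a cube. Each basis
corresponds to a coset in $\mathcal{G}$ of the subgroup of Pauli rotations, and
its outcomes to the four rotations $O$ in that coset. From here on, $x$ and $z$
denote the Bloch vectors of the end outcomes. QM gives a complete list of
outcomes the probability
\begin{equation}
(\eta/2)^{2}(\eta/4)^{n-1}\left(1-x\cdot O_{1}\cdots O_{n-1}z\right).
\label{full}
\end{equation}
Specified outcomes at a proper subset of the stations have a probability that is
simply a product, with $\eta/2$ for each end station and $\eta/4$ for each
middle one. By inclusion and exclusion these numbers fix all the statistics,
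missing results included.

The model rests on repeated folding, a device known from polyhedral
approximations of the disk \cite{BTN,FRT}. Put $T(a)=2|a|-1$ and
$a_{+}=\max(a,0)$. For $a,b\in[-1,1]$,
\begin{equation}
(a-b)^{2}=4a_{+}(-b)_{+}+4(-a)_{+}b_{+}+\tfrac{1}{4}[T(a)-T(b)]^{2}.
\end{equation}
Iterating this in each coordinate gives, for $x,z\in[-1,1]^{3}$,
\begin{equation}
|x-z|^{2}=128\sum_{j}w_{j}f_{j}(x)h_{j}(z).\label{fold}
\end{equation}
Here $j=(k,l,\pm)$ with $k\geq0$ and $l=1,2,3$. The functions are
$f_{j}(x)=[\pm T^{k}(x_{l})]_{+}$ and $h_{j}(z)=[\mp T^{k}(z_{l})]_{+}$, and the
weights are $w_{j}=4^{-k}/32$. With $\rho=4^{-1/n}$, define
\begin{equation}
q_{j}=w_{j}+\frac{(1-\rho)\rho^{k}}{24},\qquad
\theta_{j}=\left(\frac{w_{j}}{q_{j}}\right)^{1/(n-1)}<1.
\end{equation}
The $q_{j}$ sum to $1/2$. We add one more value $j=\ast$, with $q_{\ast}=1/2$
and $f_{\ast}=h_{\ast}=0$. Because $1-\rho\geq1/n$, we have
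$q_{j}\geq\rho^{k}/(24n)$ for $j\neq\ast$, and hence
\begin{equation}
\frac{\theta_{j}}{q_{j}}=\left(\frac{w_{j}}{q_{j}^{n}}\right)^{\frac{1}{n-1}}
\leq24n\left(\frac{3n}{4}\right)^{\frac{1}{n-1}}\leq36n.\label{ratio}
\end{equation}
Let $\Theta$ be the stochastic matrix whose nonzero entries are
$\Theta_{jj}=\theta_{j}$, $\Theta_{j\ast}=1-\theta_{j}$ and
$\Theta_{\ast\ast}=1$.

Each source emits three independent variables: $j$ with distribution $q$, $s$
uniform in $\{1,\ldots,64\}$, and $G$ uniform in $\mathcal{G}$. A middle station
receives $(j,s,G)$ from Alice's side and $(j',s',G')$ from Charlie's. If $s=s'$
and $O=G^{-1}G'$ belongs to its chosen coset, it reports $O$ with probability
$384\eta\,\Theta_{jj'}/q_{j'}$. Alice reports each of her two possible outcomes
$x$ with probability $32\eta f_{j}(Gx)$ if $s=1$, and $32\eta[1-f_{j}(Gx)]$ if
$s=2$. Charlie reports $z$ with probability $32\eta h_{j}(Gz)$ if $s=1$, and
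$32\eta[1-h_{j}(Gz)]$ if $s=3$. In all other cases a station stays silent. By
(\ref{ratio}) these are valid probabilities whenever $24^{3}n\eta\leq1$.

To verify the model, fix $(j,s,G)$ and average over the next source. Each
outcome $O$ then has probability $384\eta/(64\cdot24)=\eta/4$. Given that
outcome, $s'=s$, $G'=GO$, and $j'$ has distribution $\Theta_{jj'}$. Along a run
of consecutive answering middle stations, $s$ thus stays uniform and independent
of the other variables. Averaging an end station's response over $s$ gives
$\eta/2$, whatever $j$ and $G$ are. Runs separated by an omitted station share
no source. Every proper subset of the stations therefore has the quantum
probabilities. For the whole chain only $s=1$ and an unchanged $j\neq\ast$
contribute. Since $q_{j}\theta_{j}^{n-1}=w_{j}$, the probability is the average
over $G$ of
\begin{equation}
\left(\frac{\eta}{4}\right)^{n-1}\frac{(32\eta)^{2}}{64}
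\sum_{j}w_{j}f_{j}(Gx)\,h_{j}(GO_{1}\cdots O_{n-1}z).
\end{equation}
By (\ref{fold}) this equals (\ref{full}), which completes the proof of
Eq.~(\ref{main2}).

The same tools determine when communication can replace swapping. Branciard
\textit{et al.} \cite{nine} simulated one swap of independent singlets with nine
bits, and asked whether finite communication suffices for several stages. It
does. The task is to produce a public bit that equals $1$ with probability
$|x-z|^{2}/4$, where $x$ and $z$ are the measurement directions. Alice then
announces a random output, and Charlie copies it if the bit is $1$ and reverses
it otherwise.

For this purpose let each source emit only $j$. A middle station announces
``yes'' with probability $\theta_{j}/(36nq_{j})$ if both its sources carry the
same $j\neq\ast$, and never otherwise. Alice and Charlie, holding vectors
$a,b\in[-1,1]^{3}$, announce ``yes'' with probabilities $f_{j}(a)$ and
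$h_{j}(b)$. By (\ref{fold}), everyone says ``yes'' with probability
$c|a-b|^{2}$, where $c=(36n)^{1-n}/128$. Before this step, Alice and Charlie
announce unit vectors $\tilde{x},\tilde{z}$ from a fixed finite list, within
$\zeta=c/12$ of $x$ and $z$. If $|\tilde{x}-\tilde{z}|\leq\sqrt{c}$, they use
$a=(x-\tilde{x})/(2\sqrt{c})$ and $b=(z-\tilde{x})/(2\sqrt{c})$, and the event
that everyone says ``yes'' is the required bit. If
$|\tilde{x}+\tilde{z}|\leq\sqrt{c}$, they do the same with $-z$ and negate the
bit.

In the remaining case $\tilde{p}=|\tilde{x}-\tilde{z}|^{2}/4$ lies between $c/4$
and $1-c/4$. The difference
\begin{equation}
\frac{|x-z|^{2}}{4}-\tilde{p}
=-\frac{(x-\tilde{x})\cdot z+\tilde{x}\cdot(z-\tilde{z})}{2}
\end{equation}
has the form $(\zeta/2)\sum_{l=1}^{6}a_{l}b_{l}$, with $a_{l}\in[-1,1]$ known to
Alice and $b_{l}\in[-1,1]$ known to Charlie. Alice announces a uniform $l$ and a
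random sign of mean $a_{l}$. Charlie draws a sign of mean $b_{l}$ and sets the
bit to $1$ with probability $\tilde{p}\pm3\zeta$, according to the product of
the signs. This is a valid probability and has the required mean.

For qutrits, on the other hand, not even one swap can be simulated in this way.
A protocol with finitely many possible transcripts writes $p$ as a finite sum of
terms of the form (\ref{lr}), one for each transcript. Every term is nonnegative
and so obeys (\ref{perfect}). As the square root is subadditive,
$\mathcal{M}_{0}$ is at most the number of transcripts, in conflict with
(\ref{avn}).

Finally, we comment on what an experiment would involve. A complete Bell-state
analyzer is never needed, since a filter that performs the desired projection
with some fixed probability merely lowers $\kappa$. The chain test uses only
singlet sources, beam splitters, linear polarizers and photodetectors. In the
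test of (\ref{ineq4}) each source may emit two singlets, and Bob then makes two
ordinary singlet projections. The price of low efficiency is paid in settings,
counting time and purity. Our constants are not optimized, and they are far too
demanding for present experiments. The chain violation survives sufficiently
weak noise, because the local correlations of a network with finitely many
settings and outcomes form a closed set \cite{RGW}, but we have not estimated
that margin. We also leave open whether polynomial noise tolerance is possible
for two qutrit pairs, and what two singlets can achieve when Bob may choose
among arbitrary joint measurements.

In summary, partial entanglement swapping of two independent qutrit pairs
contradicts LR at every nonzero efficiency of all three stations, with no
trusted device and no sampling assumption. The conflict takes the form of a
local bound $1$ against an infinite quantum value, and it persists in finite
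tests with imperfect correlations. For qubit pairs joined by fixed Bell-state
measurements the critical efficiency is never zero, and it falls in inverse
proportion to the number of sources. The same boundary between two and three
levels decides whether swapping can be simulated with bounded communication.

\begin{thebibliography}{99}
\bibitem{EPR} A. Einstein, B. Podolsky, and N. Rosen, Phys. Rev. \textbf{47},
777 (1935).
\bibitem{Bell} J. S. Bell, Physics \textbf{1}, 195 (1964).
\bibitem{CHSH} J. F. Clauser, M. A. Horne, A. Shimony, and R. A. Holt, Phys.
Rev. Lett. \textbf{23}, 880 (1969).
\bibitem{GHZ} D. M. Greenberger, M. A. Horne, A. Shimony, and A. Zeilinger, Am.
J. Phys. \textbf{58}, 1131 (1990).
\bibitem{Mermin} N. D. Mermin, Phys. Rev. Lett. \textbf{65}, 1838 (1990).
\bibitem{Pearle} P. M. Pearle, Phys. Rev. D \textbf{2}, 1418 (1970).
\bibitem{Eberhard} P. H. Eberhard, Phys. Rev. A \textbf{47}, R747 (1993).
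\bibitem{Massar} S. Massar, Phys. Rev. A \textbf{65}, 032121 (2002).
\bibitem{BHMR} H. Buhrman, P. H{\o}yer, S. Massar, and H. R\"{o}hrig, Phys. Rev.
Lett. \textbf{91}, 047903 (2003).
\bibitem{PVB} K. F. P\'{a}l, T. V\'{e}rtesi, and N. Brunner, arXiv:1208.0622.
\bibitem{swap} M. \.{Z}ukowski, A. Zeilinger, M. A. Horne, and A. K. Ekert,
Phys. Rev. Lett. \textbf{71}, 4287 (1993).
\bibitem{CCP} Z.-B. Chen, Y.-A. Chen, and J.-W. Pan, \textit{All-Versus-Nothing
Violation of Local Realism by Swapping Entanglement}, arXiv preprint (May 2005).
\bibitem{GHZZ} D. M. Greenberger, M. Horne, A. Zeilinger, and M. \.{Z}ukowski,
arXiv:quant-ph/0510207.
\bibitem{GG02} N. Gisin and B. Gisin, arXiv:quant-ph/0201077.
\bibitem{BGP} C. Branciard, N. Gisin, and S. Pironio, Phys. Rev. Lett.
\textbf{104}, 170401 (2010).
\bibitem{BRGP} C. Branciard, D. Rosset, N. Gisin, and S. Pironio, Phys. Rev. A
\textbf{85}, 032119 (2012).
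\bibitem{Sarubi} T. S. Sarubi \textit{et al.}, arXiv:2601.00077.
\bibitem{Pozas} A. Pozas-Kerstjens \textit{et al.}, Phys. Rev. Lett.
\textbf{123}, 140503 (2019).
\bibitem{Sarkar} S. Sarkar, arXiv:2608.27582.
\bibitem{deGois} C. de Gois, T. S. R. Santos, and C. Vieira, arXiv:2609.04182.
\bibitem{CSB} R. Castellano, P. Sekatski, and N. Brunner, arXiv:2610.19060.
\bibitem{alt} \textit{Toward large quantum advantage in the prepare-and-measure
experiments}, arXiv:2612.34450.
\bibitem{Finner} M.-O. Renou \textit{et al.}, Phys. Rev. Lett. \textbf{123},
070403 (2019).
\bibitem{Bachoc} C. Bachoc, G. Nebe, F. M. de Oliveira Filho, and F. Vallentin,
Geom. Funct. Anal. \textbf{19}, 645 (2009).
\bibitem{KR} B. Klartag and O. Regev, in \textit{Proc. 43rd ACM Symposium on
Theory of Computing} (2011), p.~31.
\bibitem{DGS} P. Delsarte, J. M. Goethals, and J. J. Seidel, Philips Res. Rep.
\textbf{30}, 91 (1975).
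\bibitem{Szego} G. Szeg\H{o}, \textit{Orthogonal Polynomials}, 4th ed. (American
Mathematical Society, Providence, 1975).
\bibitem{GG99} N. Gisin and B. Gisin, Phys. Lett. A \textbf{260}, 323 (1999).
\bibitem{BTN} A. Ben-Tal and A. Nemirovski, Math. Oper. Res. \textbf{26}, 193
(2001).
\bibitem{FRT} S. Fiorini, T. Rothvo{\ss}, and H. R. Tiwary, Discrete Comput.
Geom. \textbf{48}, 658 (2012).
\bibitem{nine} C. Branciard, N. Brunner, H. Buhrman, R. Cleve, N. Gisin, S.
Portmann, D. Rosset, and M. Szegedy, Phys. Rev. Lett. \textbf{109}, 100401
(2012).
\bibitem{RGW} D. Rosset, N. Gisin, and E. Wolfe, Quantum Inf. Comput.
\textbf{18}, 910 (2018).
\end{thebibliography}

\end{document}
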